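\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage{times}
\usepackage{hyperref}

\DeclareMathOperator{\cl}{cl}
\newcommand{\Enum}{\mathrm{Enum}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Submodular Minimization Under Congruency Constraints\\ of Arbitrary Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Submodular function minimization (SFM) is solvable in polynomial time, but few side constraints are known to preserve this. N\"agele, Sudakov, and Zenklusen showed that one can minimize over the sets of cardinality $r \bmod m$ when $m$ is a constant prime power, and they asked about other moduli. The question has remained open even for cut functions and $m=6$. Their proof works by excluding certain set systems, and these systems do exist once $m$ has two distinct prime factors.

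We show that the problem can be solved in time $n^{O(m)}$ for every modulus $m$, over any lattice on $n$ elements. In the oracle model, the exponent is optimal up to a constant factor. The result extends to constraints in any fixed finite abelian group, and to avoiding a constant number of values in an arbitrary abelian group. It also settles congruency-constrained integer programming with a transposed network matrix for all constant moduli.
The algorithm is the known partial enumeration procedure, and our contribution is a new analysis. Its core is an uncrossing inequality that lets us change the residue of a set at a cost that can be recovered by deleting another part of the set.
\end{abstract}

\section{Introduction}

Let $N$ be a finite set with $n$ elements, and let $\cL\subseteq 2^N$ be a \emph{lattice}, i.e., a family closed under union and intersection. A function $f$ on $\cL$ is \emph{submodular} if
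\begin{equation*}
f(X)+f(Y)\geq f(X\cup Y)+f(X\cap Y)\qquad\forall X,Y\in\cL\enspace.
\end{equation*}
Cut functions of graphs and digraphs are the standard examples. Gr\"otschel, Lov\'asz, and Schrijver~\cite{GLS81} proved that submodular function minimization (SFM) takes polynomial time.\footnote{As usual, $f$ is accessed through a value oracle, and $\cL$ is encoded by a digraph; see~\cite[Section~10.3]{GLS93}.}

Side constraints easily destroy this tractability. For instance, a lower bound on the cardinality already makes the problem hard to approximate~\cite{SF11}. The classical positive results concern parity. Padberg and Rao~\cite{PR82} showed how to find minimum odd cuts. This was extended to SFM over triple families~\cite{GLS81}, and then by Goemans and Ramakrishnan~\cite{GR95} to SFM over parity families.\footnote{A family $\mathcal{F}\subseteq\cL$ is a \emph{parity family} if $X\cup Y\in\mathcal{F}\Leftrightarrow X\cap Y\in\mathcal{F}$ for all $X,Y\in\cL\setminus\mathcal{F}$.} These results allow for \emph{forbidding} one residue of the cardinality. N\"agele, Sudakov, and Zenklusen~\cite{NSZ19} studied the problem of \emph{prescribing} the residue.

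\begin{mdframed}[leftmargin=1cm,rightmargin=1cm]
{\bf Congruency-Constrained Submodular Minimization (CCSM):}
Given a submodular function $f\colon\cL\to\Z$, a modulus $m\in\Z_{>0}$, and a residue $r$, solve
\begin{equation}\label{eq:CCSM}\tag{CCSM}
\min\{f(S)\mid S\in\cL,\ |S|\equiv r \pmod{m}\}\enspace.
\end{equation}
\end{mdframed}

They solved~\eqref{eq:CCSM} in time $n^{2m+O(1)}$ for prime powers $m$, and posed the remaining moduli as an open problem. One reason to care about it is the conjecture that integer programs with bounded subdeterminants can be solved in polynomial time. The algorithm for the bimodular case~\cite{AWZ17} relies on~\eqref{eq:CCSM} with $m=2$, and the full conjecture would imply that minimum directed cuts of cardinality $r\bmod m$ can be found efficiently for every constant $m$.

Later work has approached general moduli from several sides. N\"agele and Zenklusen~\cite{NZ20} gave a randomized approximation scheme for undirected cut functions. N\"agele, N\"obel, Santiago, and Zenklusen~\cite{NNSZ23} solved the feasibility problem over a lattice for any fixed finite abelian group, and noted that optimization is open even for linear $f$. Mizutani~\cite{Miz26} found further tractable families, such as complements of unions of constantly many lattices, which do not capture congruency constraints. The barrier at general moduli is recalled again in~\cite{NNZ26}.

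There was also evidence for hardness. The proof in~\cite{NSZ19} derives, from an instance on which the algorithm fails at depth $d$, an \emph{$(m,d)$-system}. This is an intersection-closed family on a ground set $N$ that covers every set of at most $d$ elements and has no member of cardinality $|N|\bmod m$. Using the polynomials of Barrington, Beigel, and Rudich~\cite{BBR94}, Brakensiek, Gopi, and Guruswami~\cite{BGG22} constructed such systems for every $d$ whenever $m$ has two distinct prime factors. For these moduli, they proved that Horn satisfiability with a congruency constraint needs superpolynomial time under the Exponential Time Hypothesis (ETH). They also formulated a conjecture that would give the same conclusion for~\eqref{eq:CCSM}.

We show that~\eqref{eq:CCSM} is nevertheless tractable for every constant modulus. Our proof passes from a group to its subgroups, so we work with the following more general problem. For a labeling $\gamma\colon N\to G$, we call $\gamma(S)\coloneqq\sum_{e\in S}\gamma(e)$ the \emph{label} of $S$.

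\begin{mdframed}[leftmargin=1cm,rightmargin=1cm]
{\bf Group-Constrained Submodular Minimization (GSM):}
Given a submodular function $f\colon\cL\to\Z$, an abelian group $G$, a labeling $\gamma\colon N\to G$, and a set $R\subseteq G$, solve
\begin{equation}\label{eq:GSM}\tag{GSM}
\min\{f(S)\mid S\in\cL,\ \gamma(S)\in R\}\enspace.
\end{equation}
\end{mdframed}

The only access to the group that we need is a test for whether $\gamma(S)\in R$.

\subsection{Our results}

Our main result removes the prime power assumption from the main theorem of~\cite{NSZ19}.

\begin{theorem}\label{thm:CCSM}
For every $m\in\Z_{>0}$, \eqref{eq:CCSM} can be solved deterministically in time $n^{80m+O(1)}$.
\end{theorem}

In particular, congruency-constrained minimum cuts in graphs and digraphs can be found exactly in polynomial time for every constant modulus, and the conjecture of~\cite{BGG22} mentioned above is incompatible with ETH. The exponent has to grow linearly with $m$; see Section~\ref{sec:lower}. We have not optimized the constant $80$, and for prime powers the bound of~\cite{NSZ19} remains the better one.

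Theorem~\ref{thm:CCSM} is the cyclic case of the following statement.

\begin{theorem}\label{thm:finite}
For every finite abelian group $G$ and every $R\subseteq G$, \eqref{eq:GSM} can be solved in time $n^{80|G|+O(1)}$.
\end{theorem}

With $G=\Z_{m_1}\times\dots\times\Z_{m_k}$, this covers any constant number of simultaneous constraints $|S\cap S_i|\equiv r_i\pmod{m_i}$ with arbitrary constant moduli. It thus also answers the question of~\cite{NSZ19} for their generalized problem GCCSM. Moreover, we can solve one of the two base cases that Seymour's decomposition yields for congruency-constrained totally unimodular problems. Here, optimization was known for prime power moduli~\cite{NSaZ}, and only feasibility for the others~\cite{NNSZ23}.

\begin{corollary}\label{cor:TU}
For every constant $m$, integer programs $\min\{c^\top x\mid Tx\leq b,\ a^\top x\equiv r\pmod{m},\ x\in\Z^n\}$ with integral data, where $T$ is the transpose of a network matrix, can be solved in polynomial time.
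\end{corollary}

Finally, if only a few values are forbidden, then the group may be large or even infinite.

\begin{theorem}\label{thm:forbidden}
Let $k\in\Z_{>0}$.
\begin{enumerate}[label=(\roman*),nosep]
\item For every abelian group $G$, \eqref{eq:GSM} with $|G\setminus R|\leq k$ can be solved in time $n^{O(k^2)}$.
\item For abelian groups $G_1,\dots,G_k$, labelings $\gamma_i\colon N\to G_i$, and $r_i\in G_i$, SFM over the sets $S\in\cL$ with $\gamma_i(S)\neq r_i$ for all $i$ can be solved in time $n^{O(4^k)}$.
\end{enumerate}
\end{theorem}

Each condition $\gamma_i(S)\neq r_i$ defines a parity family. Hence, part~(ii) settles a case of another question from~\cite{NSZ19}, namely whether SFM is tractable over intersections of constantly many parity families. The case of complements of lattices was settled in~\cite{Miz26}.

\subsection{Overview of the main steps}

All our results use the following algorithm from~\cite{NSZ19}, whose case $d=1$ goes back to~\cite{GR95}.

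\begin{mdframed}[leftmargin=1cm,rightmargin=1cm]
{\bf\boldmath $\Enum(d)$: Partial enumeration of depth $d$}
\begin{enumerate}[nosep,leftmargin=1.5em]
\item For each pair of sets $A,A'\subseteq N$ of size at most $d$ for which the lattice $\{S\in\cL\mid A\subseteq S\subseteq N\setminus A'\}$ is non-empty, find the inclusion-wise smallest minimizer of $f$ on this lattice.
\item Among the sets found, return a feasible one of least value. If none is feasible, report infeasibility.
\end{enumerate}
\end{mdframed}

The smallest minimizer of $f$ is obtained by minimizing $(n+1)f(S)+|S|$. Thus, $\Enum(d)$ amounts to $O(n^{2d})$ ordinary SFM computations. We bound the depth it needs in terms of \emph{characters} of $G$, i.e., homomorphisms from $G$ to the multiplicative group $\mathbb{C}^\times$.

\begin{definition}[$t$-sparse set]
A set $R\subseteq G$ is \emph{$t$-sparse} if for each $r\in R$, there is a linear combination $p$ of at most $t$ characters of $G$ such that $p(r)\neq0$ and $p$ vanishes on $G\setminus R$.
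\end{definition}

For example, every subset of a finite group $G$ is $|G|$-sparse. We write
\begin{equation*}
d(t,G)\coloneqq\min\{10t(t-1),\ 40|G|\}\enspace,
\end{equation*}
where the second term is ignored if $G$ is infinite. The results above all follow from the next theorem.

\begin{theorem}\label{thm:enum}
If $R$ is $t$-sparse and $d\geq d(t,G)$, then $\Enum(d)$ solves~\eqref{eq:GSM}. Moreover, its first step finds every inclusion-wise minimal optimal solution.
\end{theorem}

As in~\cite{GR95,NSZ19}, it suffices to treat the case where $N$ itself is optimal, and to find a small set $A$ all of whose supersets have value at least $f(N)$. If there is no such $A$, then the largest minimizers of $f$ above small sets, together with their intersections, form the kind of set system studied in~\cite{NSZ19}. By~\cite{BGG22}, the existence of such a system is not contradictory. We therefore leave the system: we take one of its members, whose label is wrong, and repair the label by deleting elements.

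Deleting elements can increase $f$, and the main task is to pay for this. An uncrossing inequality shows that within a suitable block of elements, the label can be changed at a cost that is at most the gain from deleting the whole block, up to an error term. We use blocks in pairs. One block of a pair is deleted, and this pays for an optional change of label in the other. With enough pairs, some combination of the optional changes gives a feasible set. An extremal choice of the blocks makes the total error so small that a few greedy steps absorb it. When no suitable blocks exist, we pass to a proper subgroup and use induction.

\subsection{Organization of the paper}

Section~\ref{sec:reduce} reduces Theorem~\ref{thm:enum} to the existence of small spanning sets for a closure operator. Section~\ref{sec:descent} constructs these sets, assuming one key lemma. The uncrossing argument is given in Section~\ref{sec:uncross}, and it is used in Section~\ref{sec:repair} to prove the key lemma. In Section~\ref{sec:apply}, we derive the results stated above, and Section~\ref{sec:lower} contains the lower bound. Throughout, $[q]\coloneqq\{1,\dots,q\}$, and we write $X+e$ and $X-e$ for adding and removing a single element.

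\section{Reducing correctness of $\Enum(d)$ to small spanning sets}\label{sec:reduce}

The structural statement behind Theorem~\ref{thm:enum} is the following.

\begin{theorem}\label{thm:span}
Let $\cL\subseteq2^N$ be a lattice with $N\in\cL$, let $f\colon\cL\to\mathbb{R}$ be submodular, and let $\gamma\colon N\to G$. Let $p$ be a linear combination of at most $t$ characters of $G$ with $p(\gamma(N))\neq0$, and assume that $f(S)\geq f(N)$ for all $S\in\cL$ with $p(\gamma(S))\neq0$. Then there is a set $A\subseteq N$ with $|A|\leq d(t,G)$ such that
\begin{equation*}
f(S)\geq f(N)\qquad\forall S\in\cL\text{ with }A\subseteq S\enspace.
\end{equation*}
\end{theorem}

We first check that this implies Theorem~\ref{thm:enum}. The argument is that of~\cite{GR95} and~\cite[Section~2]{NSZ19}, and we include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
If the instance is infeasible, then the algorithm says so. Otherwise, let $S^*$ be any minimal optimal solution, and let $g(S)=(n+1)f(S)+|S|$. Each feasible $S\subsetneq S^*$ has $f(S)\geq f(S^*)+1$, and hence $g(S)\geq g(S^*)$. We apply Theorem~\ref{thm:span} to $g$ on the lattice $\{S\in\cL\mid S\subseteq S^*\}$ with ground set $S^*$, where $p$ is given by sparsity of $R$ at $\gamma(S^*)$. This yields $A\subseteq S^*$ with $|A|\leq d$ such that $g(S)\geq g(S^*)$ whenever $A\subseteq S\subseteq S^*$. Consequently,
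\begin{equation}\label{eq:inner}
f(S)>f(S^*)\qquad\forall S\in\cL\text{ with }A\subseteq S\subsetneq S^*\enspace.
\end{equation}

Next, consider the submodular function $Y\mapsto f(N\setminus Y)$ on the lattice $\{N\setminus S\mid S^*\subseteq S\in\cL\}$ with ground set $N\setminus S^*$. The set $N\setminus Y$ is feasible if and only if $\gamma(Y)\in\gamma(N)-R$. The set $\gamma(N)-R$ is $t$-sparse, because $x\mapsto\chi(\gamma(N)-x)$ is a multiple of a character whenever $\chi$ is a character. So Theorem~\ref{thm:span} yields $A'\subseteq N\setminus S^*$ with $|A'|\leq d$ and
\begin{equation}\label{eq:outer}
f(S)\geq f(S^*)\qquad\forall S\in\cL\text{ with }S^*\subseteq S\subseteq N\setminus A'\enspace.
\end{equation}

Now let $S\in\cL$ with $A\subseteq S\subseteq N\setminus A'$. By submodularity, \eqref{eq:outer}, and~\eqref{eq:inner},
\begin{equation*}
f(S)\geq f(S\cap S^*)+f(S\cup S^*)-f(S^*)\geq f(S\cap S^*)\geq f(S^*)\enspace,
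\end{equation*}
and the last inequality is strict unless $S^*\subseteq S$. Thus, $S^*$ is the set found for the pair $A,A'$.
\end{proof}

\subsection{Flats and cells}

We now fix the language for the proof of Theorem~\ref{thm:span}. Assume $N\in\cL$, and consider the standard monotonization of $f$,
\begin{equation*}
\rho(X)\coloneqq\min\{f(S)\mid S\in\cL,\ X\subseteq S\}\qquad\forall X\subseteq N\enspace.
\end{equation*}
By submodularity, the union of two sets attaining this minimum attains it as well. We denote the largest such set by $\cl(X)$, and we call the sets of this form \emph{flats}. Thus, $\rho(X)=f(\cl(X))\leq f(N)$. The conclusion of Theorem~\ref{thm:span} says that $\rho(A)=f(N)$, or equivalently, that $A$ is \emph{spanning}, i.e., $\cl(A)=N$.

For a flat $B$, call $e,e'\in N\setminus B$ equivalent if $\cl(B+e)=\cl(B+e')$. The equivalence classes are the \emph{cells} of $B$.

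\begin{lemma}\label{lem:flats}
Let $X,Y\subseteq N$, and let $B\subseteq F$ be flats.
\begin{enumerate}[label=(\roman*),nosep]
\item\label{it:mono} If $X\subseteq\cl(Y)$, then $\cl(X)\subseteq\cl(Y)$.
\item\label{it:idem} We have $\cl(\cl(X)\cup Y)=\cl(X\cup Y)$, and hence $\rho(\cl(X)\cup Y)=\rho(X\cup Y)$.
\item\label{it:strict} Every $S\in\cL$ with $S\supsetneq B$ satisfies $f(S)>f(B)=\rho(B)$.
\item\label{it:cells} The set $F\setminus B$ is a union of cells of $B$, and so is every cell of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~\ref{it:mono}, the set $\cl(X)\cap\cl(Y)$ contains $X$, so its value is at least $f(\cl(X))$. Submodularity gives $f(\cl(X)\cup\cl(Y))\leq f(\cl(Y))$, and the claim follows from maximality of $\cl(Y)$. Both inclusions in~\ref{it:idem} follow from~\ref{it:mono}, and~\ref{it:strict} holds by the definition of a flat. For~\ref{it:cells}, let $e$ and $e'$ lie in the same cell of $B$. If $e\in F$, then $e'\in\cl(B+e)\subseteq F$ by~\ref{it:mono}. If neither of them is in $F$, then~\ref{it:idem} gives $\cl(F+e)=\cl(F\cup\cl(B+e))=\cl(F+e')$.
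\end{proof}

\section{Constructing spanning sets by descending to subgroups}\label{sec:descent}

When we repair a label, we will not control the individual changes exactly. We can only ensure that each of them lies outside a subgroup chosen in advance. The following notion describes when this is enough.

\begin{definition}[Correcting sequence]
A sequence $K_1,\dots,K_q$ of subgroups of $G$ is \emph{correcting} for $R\subseteq G$ if for every $x\in G$ and every choice of $z_j\in G\setminus K_j$ for $j\in[q]$, there is a set $T\subseteq[q]$ with $x-\sum_{j\in T}z_j\in R$.
\end{definition}

Correcting sequences come from the elimination step in the classical proof that distinct characters are linearly independent.

\begin{lemma}\label{lem:correct}
Let $p=\sum_{j=0}^qc_j\chi_j$ for characters $\chi_0,\dots,\chi_q$ of $G$, where $c_0\neq0$. Then the subgroups $K_j\coloneqq\{z\in G\mid\chi_j(z)=\chi_0(z)\}$, $j\in[q]$, form a correcting sequence for $\{x\in G\mid p(x)\neq0\}$.
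\end{lemma}

\begin{proof}
Given $z_j\notin K_j$, define a linear operator on functions $h\colon G\to\mathbb{C}$ by $(\Delta_jh)(x)=h(x)-\chi_j(z_j)h(x-z_j)$. It multiplies each character $\chi$ by the scalar $1-\chi_j(z_j)/\chi(z_j)$, which is zero for $\chi=\chi_j$ and non-zero for $\chi=\chi_0$. So $\Delta_1\cdots\Delta_qp$ is a non-zero multiple of $\chi_0$, and it vanishes nowhere. Its value at $x$ is a linear combination of the numbers $p(x-\sum_{j\in T}z_j)$ for $T\subseteq[q]$. Hence, one of these numbers is non-zero.
\end{proof}

The induction step for Theorem~\ref{thm:span} is provided by the next theorem.

\begin{theorem}\label{thm:step}
Let $\cL\subseteq2^N$ be a lattice with $N\in\cL$, let $f\colon\cL\to\mathbb{R}$ be submodular, and let $\gamma\colon N\to G$ and $R\subseteq G$ be such that
\begin{equation}\label{eq:opt}
f(S)\geq f(N)\qquad\forall S\in\cL\text{ with }\gamma(S)\in R\enspace.
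\end{equation}
Let $K_1,\dots,K_q$ be correcting for $R$, where $q\geq1$. Then there are a set $A\subseteq N$ with $|A|\leq20q$ and an index $j\in[q]$ such that every cell of $\cl(A)$ has its label in $K_j$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
We use induction on $t$. Write $p=\sum_{j=0}^qc_j\chi_j$ with distinct characters and non-zero coefficients. Then $q\leq t-1$. If $G$ is finite, it has exactly $|G|$ characters, so also $q<|G|$. If $q=0$, which covers the case $t=1$, then $p$ vanishes nowhere, and we can take $A=\emptyset$.

Let $q\geq1$. We apply Theorem~\ref{thm:step} to $R=\{x\mid p(x)\neq0\}$ and the subgroups from Lemma~\ref{lem:correct}. We obtain a set $A_0$ with $|A_0|\leq20q$ and a subgroup $K=K_j$ that contains the labels of all cells of $B\coloneqq\cl(A_0)$. As $\chi_j\neq\chi_0$, the subgroup $K$ is proper.

Let $\cL'$ consist of the sets $S\in\cL$ such that $B\subseteq S$ and $S\setminus B$ is a union of cells of $B$. This is a lattice containing $N$. Define $\gamma'\colon N\to K$ by giving one element of each cell $C$ the label $\gamma(C)$, and giving all other elements of $N$ the label $0$. Define $p'\colon K\to\mathbb{C}$ by $p'(z)=p(\gamma(B)+z)$. Then
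\begin{equation*}
p'(\gamma'(S))=p(\gamma(S))\qquad\forall S\in\cL'\enspace.
\end{equation*}
Since $\chi_0$ and $\chi_j$ agree on $K$, the function $p'$ is a linear combination of at most $t-1$ characters of $K$. By induction, there is a set $A_1\subseteq N$ with $|A_1|\leq d(t-1,K)$ such that $f(S)\geq f(N)$ for all $S\in\cL'$ containing $A_1$.

Let $A=A_0\cup A_1$. The flat $\cl(A)$, taken with respect to $\cL$, lies in $\cL'$ by Lemma~\ref{lem:flats}, and it contains $A_1$. Hence $\rho(A)=f(\cl(A))\geq f(N)$, as required. Finally,
\begin{equation*}
|A|\leq20(t-1)+10(t-1)(t-2)=10t(t-1)\enspace,
\end{equation*}
and if $G$ is finite, then $|K|\leq|G|/2$ gives $|A|\leq20|G|+40|K|\leq40|G|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:step}}

We fix the data of Theorem~\ref{thm:step}, and we distinguish flats by how far they are from satisfying its conclusion.

\begin{definition}[Reduced and wide flats]
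A flat is \emph{reduced} if there is a $j\in[q]$ such that all its cells have labels in $K_j$. A flat $B$ is \emph{wide} if there is no set $E\subseteq N$ with $|E|<3q$ for which $\cl(B\cup E)$ is reduced.
\end{definition}

The flat $N$ has no cells, so it is reduced and not wide. For a flat $B$, let
\begin{equation*}
\delta(B)\coloneqq\max_{e\in N}\bigl(\rho(B+e)-\rho(B)\bigr)\enspace.
\end{equation*}
Our key lemma says that a wide flat yields a small set that is nearly spanning. Note that the flat itself need not be the closure of a small set.

\begin{lemma}\label{lem:key}
For every wide flat $B$, there is a set $D\subseteq N$ with $|D|\leq2q$ and $\rho(D)\geq f(N)-15q\,\delta(B)$.
\end{lemma}

We prove Lemma~\ref{lem:key} in Section~\ref{sec:repair}. Its error term disappears when $B$ is chosen extremally.

\begin{proof}[Proof of Theorem~\ref{thm:step}]
It suffices to find a set $D'$ with $|D'|\leq17q$ such that $\cl(D')$ is not wide. Indeed, there is then a set $E$ with $|E|<3q$ for which $\cl(\cl(D')\cup E)=\cl(D'\cup E)$ is reduced, and we can take $A=D'\cup E$.

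If there is no wide flat, let $D'=\emptyset$. Otherwise, let $B$ be a wide flat for which $\delta\coloneqq\delta(B)$ is smallest. Since $B\neq N$, Lemma~\ref{lem:flats}\,\ref{it:strict} shows that $\delta>0$. Start with the set $D$ from Lemma~\ref{lem:key}, and, as long as possible, add an element that increases $\rho$ by at least $\delta$. As $\rho$ never exceeds $f(N)$, this stops after at most $15q$ steps, at a set $D'$ with $|D'|\leq17q$. By the stopping rule and Lemma~\ref{lem:flats}\,\ref{it:idem}, we have $\delta(\cl(D'))<\delta$. By the choice of $B$, the flat $\cl(D')$ is not wide.
\end{proof}

\section{Changing a label at bounded cost}\label{sec:uncross}

This section is independent of the preceding ones. Its goal is the following lemma, which finds a single element whose presence in a set guarantees that the label of the set can be changed cheaply.

\begin{lemma}\label{lem:change}
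Let $\cM\subseteq2^N$ be a lattice with smallest set $P$ and largest set $M$, and let $\varphi\colon\cM\to\mathbb{R}_{\geq0}$ be submodular. Let $\gamma\colon N\to G$, and let $K$ be a subgroup of $G$ with $\gamma(M\setminus P)\notin K$. Then there is an element $v\in M\setminus P$ such that every $X\in\cM$ with $v\in X$ has a subset $Z$ satisfying
\begin{equation}\label{eq:change}
X\setminus Z\in\cM,\qquad\gamma(Z)\notin K,\qquad\text{and}\qquad\varphi(X\setminus Z)\leq2\varphi(X)+\varphi(P)\enspace.
\end{equation}
\end{lemma}

The proof rests on an uncrossing inequality. It is essential that the factor $2$ in it does not depend on the number of sets. Recall that a non-negative submodular function is subadditive, i.e., $\varphi(X\cup Y)\leq\varphi(X)+\varphi(Y)$.

\begin{lemma}\label{lem:uncross}
Let $\varphi\colon\cM\to\mathbb{R}_{\geq0}$ be submodular on a lattice $\cM$. Let $X_1,\dots,X_\ell\in\cM$ with $\ell\geq2$, and let $W$ be the set of elements that lie in $X_i$ for at least two indices $i$. Then $W\in\cM$, and
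\begin{equation*}
\varphi(W)\leq\sum_{i=1}^\ell\varphi(X_i)
\qquad\text{and}\qquad
\sum_{i=1}^\ell\varphi(X_i\cap W)\leq2\sum_{i=1}^\ell\varphi(X_i)\enspace.
\end{equation*}
\end{lemma}

\begin{proof}
Let $U_i=X_1\cup\dots\cup X_i$. Then $W=\bigcup_{i=2}^\ell(X_i\cap U_{i-1})\in\cM$. Subadditivity and submodularity give
\begin{equation*}
\varphi(W)\leq\sum_{i=2}^\ell\bigl(\varphi(X_i)+\varphi(U_{i-1})-\varphi(U_i)\bigr)
=\sum_{i=1}^\ell\varphi(X_i)-\varphi(U_\ell)\enspace,
\end{equation*}
which implies the first inequality. Next, let $W_0=W$ and $W_i=W\cup U_i$ for $i\in[\ell]$. We have $X_i\cap W_{i-1}=X_i\cap W$ and $X_i\cup W_{i-1}=W_i$. Therefore,
\begin{equation*}
\sum_{i=1}^\ell\varphi(X_i\cap W)\leq\sum_{i=1}^\ell\bigl(\varphi(X_i)+\varphi(W_{i-1})-\varphi(W_i)\bigr)
\leq\sum_{i=1}^\ell\varphi(X_i)+\varphi(W)\enspace,
\end{equation*}
and the second inequality follows from the first.
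\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:change}]
Call $X\in\cM$ \emph{rigid} if it has no subset $Z$ satisfying~\eqref{eq:change}. A rigid set has $\gamma(X\setminus P)\in K$, as otherwise $Z=X\setminus P$ would do.

Suppose that the lemma fails. Then the rigid sets cover $M\setminus P$. Hence, there is a family of rigid sets whose union $U$ satisfies $\gamma(U\setminus P)\notin K$. Let $\{X_1,\dots,X_\ell\}$ be an inclusion-wise minimal such family. By the previous paragraph, $\ell\geq2$. Define $W$ as in Lemma~\ref{lem:uncross}, and let $Z_i=X_i\setminus W$. The set $Z_i$ is disjoint from $P$, and $U\setminus Z_i$ is the union of the sets other than $X_i$. Minimality thus gives $\gamma(U\setminus P)-\gamma(Z_i)\in K$. It follows that $\gamma(Z_i)\notin K$ for \emph{every} $i\in[\ell]$.

By Lemma~\ref{lem:uncross}, there is an index $i$ for which $X_i\setminus Z_i=X_i\cap W\in\cM$ has value at most $2\varphi(X_i)$. This contradicts the rigidity of $X_i$.
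\end{proof}

\section{Repairing labels with the help of a wide flat}\label{sec:repair}

We return to the setting of Theorem~\ref{thm:step} and prove Lemma~\ref{lem:key}. Fix a wide flat $B$, and let $\delta=\delta(B)$. Adding a constant to $f$ affects neither the flats nor the claim, so we assume $f(B)=0$. Then
\begin{equation}\label{eq:normal}
f(S)\geq0\quad\forall S\in\cL\text{ with }B\subseteq S,
\qquad\text{and}\qquad
f(\cl(B+e))\leq\delta\quad\forall e\in N\enspace.
\end{equation}
Let $J=[q]\times[3]$. We call $\{j\}\times[3]$ the $j$-th \emph{triple}, and for an index $i$ in this triple we write $K_i\coloneqq K_j$. We first construct one block of elements for each index in $J$, and then keep two blocks from each triple.

\subsection{Constructing disjoint blocks}

\begin{lemma}\label{lem:blocks}
There are flats $F_i=\cl(B+e_i)$ for $i\in J$ such that the sets $Q_i\coloneqq F_i\setminus\bigcup_{h\in J-i}F_h$ satisfy $\gamma(Q_i)\notin K_i$ for all $i\in J$.
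\end{lemma}

\begin{proof}
Call $e\in N\setminus B$ \emph{eligible} for $i$ if the cell of $B$ containing $e$ has its label outside $K_i$. For each $i\in J$ and each $E\subseteq N$ with $|E|<3q$, some element outside $\cl(B\cup E)$ is eligible for $i$. Indeed, $\cl(B\cup E)$ is not reduced, so it has a cell with label outside $K_i$. By Lemma~\ref{lem:flats}\,\ref{it:cells}, this cell is a union of cells of $B$, and one of those has its label outside $K_i$.

Consider the tuples $(e_i)_{i\in J}$ in which each $e_i$ is eligible for $i$, and write $F_i=\cl(B+e_i)$. Call such a tuple \emph{independent} if $e_i\notin F_h$ whenever $i\neq h$. We claim that a tuple maximizing $|\bigcup_iF_i|$ is independent. If not, then $F_i\subseteq F_h$ for some $i\neq h$, so dropping $F_i$ does not change the union. Let $E$ consist of the entries with index different from $i$. The union lies in $\cl(B\cup E)$, and $|E|<3q$. Replacing $e_i$ by an eligible element outside $\cl(B\cup E)$ thus enlarges the union, a contradiction.

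Now choose an independent tuple that minimizes $\sum_i|F_i|$. By Lemma~\ref{lem:flats}\,\ref{it:cells}, each $Q_i$ is a union of cells of $B$, and by independence it includes the cell of $e_i$. Suppose that an element $e$ of another cell in $Q_i$ is eligible for $i$. Then $\cl(B+e)\subsetneq F_i$, and $e\notin F_h$ for all $h\neq i$. Replacing $e_i$ by $e$ keeps the tuple independent and decreases the sum, which is impossible. So exactly one cell in $Q_i$ has its label outside $K_i$, and hence $\gamma(Q_i)\notin K_i$.
\end{proof}

Fix these flats $F_i$ and the pairwise disjoint \emph{blocks} $Q_i$. Let $W\supseteq B$ be the set of elements lying in at least two of the $F_i$. It is disjoint from all blocks. For $I\subseteq J$, let
\begin{equation*}
M(I)\coloneqq W\cup\bigcup_{i\in I}Q_i=W\cup\bigcup_{i\in I}F_i\enspace.
\end{equation*}
By~\eqref{eq:normal}, we can apply Lemma~\ref{lem:uncross} and subadditivity to $f$ on the lattice $\{S\in\cL\mid B\subseteq S\}$. This shows that $M(I)\in\cL$ and
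\begin{equation}\label{eq:M}
f(M(I))\leq(3q+|I|)\,\delta\enspace.
\end{equation}

\subsection{Selecting two blocks from each triple}

For $I\subseteq J$ and $i\in J\setminus I$, let
\begin{equation*}
\eta(i,I)\coloneqq f(M(I))-\min\{f(S)\mid S\in\cL,\ M(I)\subseteq S\subseteq M(I+i)\}\ \geq0
\end{equation*}
be the most that can be saved by adding a part of $Q_i$ to $M(I)$. These quantities will play the role of the error term $\varphi(P)$ in Lemma~\ref{lem:change}. The spare block in each triple serves to make their sum small.

\begin{lemma}\label{lem:select}
There is a set $I\subseteq J$ with exactly two indices from each triple such that $\sum_{i\in I}\eta(i,I-i)\leq10q\delta$.
\end{lemma}

\begin{proof}
Let $S(i,I)$ be a set attaining the minimum in the definition of $\eta(i,I)$. We need two observations. First,
\begin{equation}\label{eq:etaMono}
\eta(i,I)\leq\eta(i,I')\qquad\text{whenever }I\subseteq I'\subseteq J-i\enspace.
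\end{equation}
Indeed, $S(i,I)\cap M(I')=M(I)$. So by submodularity, the set $S(i,I)\cup M(I')$, which lies between $M(I')$ and $M(I'+i)$, has value at most $f(M(I'))-\eta(i,I)$. Second,
\begin{equation}\label{eq:etaSum}
\sum_{i\in J\setminus I}\eta(i,I)\leq f(M(I))\qquad\forall I\subseteq J\enspace.
\end{equation}
To see this, start from $M(I)$ and add the sets $S(i,I)$ for $i\in J\setminus I$ one at a time. Each of them meets the current set exactly in $M(I)$, so adding it lowers the value by at least $\eta(i,I)$. The final value is non-negative by~\eqref{eq:normal}.

Let $\cI$ be the family of all subsets of $J$ with exactly two indices from each triple. For $I\in\cI$ and $i\in I$, let $I^i\in\cI$ arise from $I$ by exchanging $i$ for the missing index of its triple. Every pair $(i,I')$ with $I'\in\cI$ and $i\in J\setminus I'$ equals $(i,I^i)$ for exactly two sets $I\in\cI$. By~\eqref{eq:etaMono}, \eqref{eq:etaSum}, and~\eqref{eq:M},
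\begin{equation*}
\sum_{I\in\cI}\sum_{i\in I}\eta(i,I-i)
\leq\sum_{I\in\cI}\sum_{i\in I}\eta(i,I^i)
=2\sum_{I'\in\cI}\sum_{i\in J\setminus I'}\eta(i,I')
\leq2\,|\cI|\cdot5q\delta\enspace.
\end{equation*}
The lemma follows by averaging over $I\in\cI$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

Let $I$ be as in Lemma~\ref{lem:select}, and write $M=M(I)$ and $\eta_i=\eta(i,I-i)$. For $i\in I$, define
\begin{equation*}
\cM_i\coloneqq\{S\in\cL\mid M\setminus Q_i\subseteq S\subseteq M\}
\qquad\text{and}\qquad
\varphi_i(S)\coloneqq f(S)-\min_{S'\in\cM_i}f(S')\quad\forall S\in\cM_i\enspace.
\end{equation*}
The lattice $\cM_i$ has smallest set $M\setminus Q_i=M(I-i)$ and largest set $M$. The function $\varphi_i$ is non-negative and submodular, and $\varphi_i(M\setminus Q_i)=\eta_i$. As $\gamma(Q_i)\notin K_i$, Lemma~\ref{lem:change} provides an element $v_i\in Q_i$. We show that the set $D\coloneqq\{v_i\mid i\in I\}$, which has $2q$ elements, is as required. To this end, we turn $\cl(D)$ into a set with label in $R$.

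First, let $X=\cl(D)\cap M$. By submodularity, \eqref{eq:M}, and~\eqref{eq:normal},
\begin{equation}\label{eq:X}
f(X)\leq f(\cl(D))+f(M)-f(\cl(D)\cup M)\leq\rho(D)+5q\delta\enspace.
\end{equation}
For $i\in I$, the set $X_i\coloneqq X\cup(M\setminus Q_i)$ belongs to $\cM_i$ and contains $v_i$. Let $\beta_i\coloneqq\varphi_i(X_i)\geq0$.

For $j\in[q]$, denote the two indices of $I$ in the $j$-th triple by $a(j)$ and $b(j)$, where $\beta_{a(j)}\leq\beta_{b(j)}$. We define a set $Z_i\subseteq X\cap Q_i$ with $X_i\setminus Z_i\in\cM_i$ for each $i\in I$ as follows.
\begin{itemize}
\item For $i=a(j)$, let $Z_i$ be the subset of $X_i$ given by Lemma~\ref{lem:change}. Since $X_i\setminus Z_i\in\cM_i$, it lies in $X_i\cap Q_i=X\cap Q_i$. We have $\gamma(Z_i)\notin K_j$ and
\begin{equation}\label{eq:cost}
f(X_i\setminus Z_i)-f(X_i)\leq\eta_i+\beta_i\enspace.
\end{equation}
\item For $i=b(j)$, let $Z_i=X\cap Q_i$. Then $X_i\setminus Z_i=M\setminus Q_i$, and so
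\begin{equation}\label{eq:gain}
f(X_i\setminus Z_i)-f(X_i)=\eta_i-\beta_i\enspace.
\end{equation}
\end{itemize}
The sets $Z_i$ are pairwise disjoint. We apply the definition of a correcting sequence to $x=\gamma(X)-\sum_{j\in[q]}\gamma(Z_{b(j)})$ and $z_j=\gamma(Z_{a(j)})$. This gives $T\subseteq[q]$ such that
\begin{equation*}
S\coloneqq X\setminus\Bigl(\,\bigcup_{j\in[q]}Z_{b(j)}\ \cup\ \bigcup_{j\in T}Z_{a(j)}\Bigr)
\end{equation*}
satisfies $\gamma(S)\in R$.

To bound $f(S)$, we delete these sets from $X$ one at a time. If $Y\in\cL$ is the current set just before $Z_i$ is deleted, then $Z_i\subseteq Y\subseteq X_i$. The sets $Y$ and $X_i\setminus Z_i$ thus have intersection $Y\setminus Z_i$ and union $X_i$. Hence $Y\setminus Z_i\in\cL$, and
\begin{equation*}
f(Y\setminus Z_i)-f(Y)\leq f(X_i\setminus Z_i)-f(X_i)\enspace.
\end{equation*}
In particular, $S\in\cL$. Summing over all deletions and using~\eqref{eq:cost} and~\eqref{eq:gain}, we get
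\begin{equation*}
f(S)-f(X)\leq\sum_{j\in[q]}\bigl(\eta_{b(j)}-\beta_{b(j)}\bigr)+\sum_{j\in T}\bigl(\eta_{a(j)}+\beta_{a(j)}\bigr)
\leq\sum_{i\in I}\eta_i\leq10q\delta\enspace,
\end{equation*}
where the second inequality holds because $\eta_i\geq0$ and $0\leq\beta_{a(j)}\leq\beta_{b(j)}$. Together with~\eqref{eq:opt} and~\eqref{eq:X}, this yields
\begin{equation*}
f(N)\leq f(S)\leq\rho(D)+15q\delta\enspace.
\end{equation*}
This proves Lemma~\ref{lem:key}, and thereby completes the proofs of Theorems~\ref{thm:step}, \ref{thm:span}, and~\ref{thm:enum}.\qed

\section{Application to congruency and group constraints}\label{sec:apply}

To obtain the results in the introduction, we need to bound the sparsity of the relevant sets.

\begin{lemma}\label{lem:sparse}
Let $G$ be an abelian group, and let $R\subseteq G$.
\begin{enumerate}[label=(\roman*),nosep]
\item\label{it:cosets} If $G\setminus R$ is a union of $k$ cosets of subgroups of $G$, then $R$ is $2^k$-sparse.
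\item\label{it:points} If $|G\setminus R|\leq k$, then $R$ is $(k+1)$-sparse. In particular, if $G$ is finite, then $R$ is $|G|$-sparse.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard fact that the characters of any abelian group separate its points. Let $r\in R$. For~\ref{it:cosets}, let the cosets be $x_i+L_i$ for $i\in[k]$. Applying this fact to $G/L_i$, we get a character $\psi_i$ of $G$ that is trivial on $L_i$ and has $\psi_i(r)\neq\psi_i(x_i)$. The function $\prod_{i=1}^k(\psi_i-\psi_i(x_i))$ is non-zero at $r$ and vanishes outside $R$. Expanding the product writes it as a combination of at most $2^k$ characters.

For~\ref{it:points}, part~\ref{it:cosets} with trivial subgroups gives some combination of characters that is non-zero at $r$ and zero on $G\setminus R$. Only its values on the set $V=(G\setminus R)+r$ matter. The restrictions of the characters to $V$ span a space of dimension at most $|V|\leq k+1$, so the same values are attained by a combination of at most $k+1$ characters.
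\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:CCSM}, \ref{thm:finite}, and~\ref{thm:forbidden}]
Recall that $\Enum(d)$ runs in time $n^{2d+O(1)}$. If $G$ is finite, then Theorem~\ref{thm:enum} and Lemma~\ref{lem:sparse}\,\ref{it:points} allow for $d=40|G|$. This proves Theorem~\ref{thm:finite}. Theorem~\ref{thm:CCSM} is the case where $G=\Z_m$, all labels equal $1$, and $R=\{r\}$.

For Theorem~\ref{thm:forbidden}\,(i), the same two statements allow for $d=10k(k+1)$. For part~(ii), let $G=G_1\times\dots\times G_k$ and $\gamma=(\gamma_1,\dots,\gamma_k)$. The forbidden labels form the $k$ cosets $\{x\in G\mid x_i=r_i\}$, so by Lemma~\ref{lem:sparse}\,\ref{it:cosets} we can take $d=10\cdot4^k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:TU}]
For constant $m$, N\"agele, Santiago, and Zenklusen~\cite{NSaZ} reduce such an integer program in polynomial time to a problem $\min\{w(S)\mid S\in\cL,\ \gamma(S)\equiv r'\pmod{m}\}$, where $\cL$ is a lattice given by a digraph, $w$ is a linear function, and the labels are integers; see also~\cite[Section~3]{NNSZ23}. This is an instance of Theorem~\ref{thm:finite} with $G=\Z_m$.
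\end{proof}

\section{Necessity of a linear exponent}\label{sec:lower}

It is shown in~\cite[Section~6]{NSZ19} that $\Enum(d)$ needs depth at least $m-1$ to solve~\eqref{eq:CCSM}. So our depth $40m$ is optimal up to a constant factor. The usual argument of hiding a single set shows that other algorithms cannot avoid a linear exponent either.

\begin{lemma}
For $n\geq m$, every deterministic algorithm for~\eqref{eq:CCSM} with modulus $m$ makes at least $\binom{n}{m-1}-1$ oracle calls in the worst case.
\end{lemma}

\begin{proof}
Let $\cL=2^N$, $r=m-1$, and $f(S)=|S|\,(2n-|S|)$. This function is strictly increasing in $|S|$, and
\begin{equation*}
f(S+e)+f(S+e')-f(S+e+e')-f(S)=2
\end{equation*}
for all $S$ and all distinct $e,e'\notin S$. For a set $Y$ of size $m-1$, let $f_Y$ arise from $f$ by lowering the value of $Y$ by $1$. The expression above stays positive for $f_Y$, so $f_Y$ is submodular, and $Y$ is its unique optimal solution. Answer all queries according to $f$. If two sets $Y\neq Y'$ of size $m-1$ are never queried, then the algorithm gives the same output for $f_Y$ and $f_{Y'}$, and it errs on one of them.
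\end{proof}

\section{Conclusions}

Partial enumeration of depth linear in $m$ solves~\eqref{eq:CCSM} for every modulus. Hence, for $d\geq40m$, the $(m,d)$-systems of~\cite{BGG22} never come from an instance on which $\Enum(d)$ fails. They obstruct the earlier analysis, but not the algorithm. Theorem~\ref{thm:enum} also shows that there are only $n^{O(m)}$ minimal optimal solutions, which was known for prime powers~\cite{NSZ19}.

Three questions remain. We do not know whether depth $m-1$ suffices for all $m$. For $k$ constraints with a common modulus $m$, our exponent is $O(m^k)$, whereas $O(km)$ is possible for prime powers~\cite{NSZ19}, and it would be interesting to close this gap. Finally, our repair step uses that labels are additive, so SFM over the intersection of constantly many arbitrary parity families is still open.

\end{document}
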